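\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newenvironment{pf}{\paragraph{Proof.}}{\par\medskip}
\newcommand{\qed}{\ifhmode\unskip\nobreak\fi\quad\ensuremath\diamond\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\calO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\tX}{\widetilde X}
\newcommand{\tF}{\widetilde F}
\newcommand{\dv}{\operatorname{div}}

\title{On varieties of maximal Albanese dimension with $\chi\geq 2$ and non-birational bicanonical map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract} We show that a complex projective variety of maximal Albanese dimension with $\chi\geq 2$ and non-birational bicanonical map is fibred by varieties with $\chi=1$. No assumption is made on the dimension or on the Albanese variety. For threefolds, and in any dimension if the bicanonical map is composed with an involution, the fibres have non-birational bicanonical map too.
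\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety of general type, of dimension $n$ and irregularity $q$, and write $\chi(X):=\chi(X,\omega_X)$. A fibration of $X$ whose general fibre has non-birational bicanonical map prevents the bicanonical map $\phi$ of $X$ from being birational. One then says that $X$ presents the {\it standard case}. By work completed by Ciliberto and Mendes Lopes (see \cite{cfm}, \cite{ccm}, \cite{cm}), an irregular surface with $\chi\geq 2$ for which $\phi$ is not birational is fibred by curves of genus $2$, that is, by curves with $\chi=1$.\par

In higher dimension the problem has been studied for varieties of maximal Albanese dimension, whose tricanonical map is always birational (\cite{ch}, \cite{jlt}). Suppose that $\phi$ is not birational. Barja, Lahoz, Naranjo and Pareschi proved in \cite{blnp} that $X$ is birational to a theta divisor if $q>n$ and $X$ is {\it primitive}, i.e. $\omega_X\otimes\alpha$ has higher cohomology for only finitely many $\alpha\in Pic^0(X)$. Zhang proved in \cite{z2} that $\chi(X)=1$ if $q=n$ and $Alb(X)$ is simple. Without such hypotheses one has a theorem of Lahoz \cite{la} on the Albanese image, which gives no information when $q=n$. The conjectures in \cite{blnp} predict that the failure of birationality is always caused by varieties with $\chi=1$.\par

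We prove the following:

\begin{thm}\label{mainthm} Let $X$ be a smooth complex projective variety of maximal Albanese dimension with $\chi(X)\geq 2$. If the bicanonical map of $X$ is not birational, there is a fibration $f:X\to Y$, with $0<\dim Y<\dim X$, whose general fibre $F$ has $\chi(F)=1$.\end{thm}

The fibration comes from a product decomposition of $Alb(X)$. We also show that a natural subsystem of $|2K_F|$, the adjoint of the moving part of the paracanonical divisors, is not birational. For the complete system we have:

\begin{thm}\label{standard} In theorem \ref{mainthm}, assume that $n\leq 3$, or that $\phi$ is composed with a birational involution. Then $f$ can be chosen so that $F$ has non-birational bicanonical map. In particular $X$ presents the standard case.\end{thm}

We do not know whether the extra assumption in theorem \ref{standard} can be dropped, and we do not treat varieties with $\chi=0$.\par

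The divisor of those $\alpha$ for which a general point of $X$ is a base point of $|K_X+\alpha|$ may be reducible, and $\phi$ need not be Galois. We deal with both difficulties through the action of the monodromy group on canonical forms. In \S\ref{preliminar} we collect three lemmas. In \S\ref{paracanonical} we describe the fixed parts of the paracanonical systems, and in \S\ref{nonbirat} we derive from them an orthogonality relation for this action. The two theorems are proved in \S\ref{theorem} (see theorem \ref{main}).

\section{Preliminary results}\label{preliminar}

We write line bundles additively. The dual of an abelian variety $C$ is denoted by $\hat C$, and its points are identified with their pull-backs to varieties mapping to $C$. A general fibre of a morphism is the fibre over a general point of the image. It may be disconnected.

\begin{lem}\label{gen} Let $c:X\to C$ be a morphism from a smooth projective variety to an abelian variety. Let $N$ be one of the following line bundles: $2K_X$; $K_X+\beta$ with $\beta$ torsion; $K_X+L$ with $|2L|$ base point free. Then, for a general fibre $X_p$ of $c$, the space $H^0(X_p,N)$ is spanned by the restrictions of the spaces $H^0(X,N+\gamma)$, $\gamma\in\hat C$.\end{lem}

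\begin{pf} By \cite{lps}, the direct image of a pluricanonical bundle on an abelian variety becomes globally generated after pull-back by some isogeny $\mu$. This applies to $c_*N$, since in the last two cases $N$ is a direct summand of the direct image of the canonical bundle of a smooth cyclic cover of $X$. Now $H^0(\mu^*c_*N)=\bigoplus_{\gamma\in\ker\hat\mu}H^0(X,N+\gamma)$, and generic base change gives the assertion.\qed\end{pf}

\begin{lem}\label{van} Let a finite group $G$ act on a smooth projective variety $V$ and let $c:V\to C$ be a $G$-invariant morphism to an abelian variety. Let $\Delta$ be a $G$-invariant nef and big $\mathbb Q$-divisor whose fractional part has simple normal crossing support, and set $\E:=c_*\calO_V(K_V+\lceil\Delta\rceil)$. If $e\in\C[G]$ is an idempotent, then $h^0(C,e\E\otimes\gamma)$ does not depend on $\gamma\in\hat C$, and it vanishes only if $e\E=0$.\end{lem}

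\begin{pf} By the absolute and relative Kawamata--Viehweg theorems, $\E\otimes\gamma$ has no higher cohomology. The same holds for its direct summand $e\E\otimes\gamma$, so $h^0(e\E\otimes\gamma)=\chi(e\E)$. If this number is $0$, the Fourier--Mukai transform of $e\E$ is zero, hence so is $e\E$, by \cite{mu}.\qed\end{pf}

For a finite set $\Phi$, we give the algebra $\C^\Phi$ of functions on $\Phi$ its standard Hermitian product.

\begin{lem}\label{group} Let a finite group $G$ act primitively on a set $\Phi$ with at least two elements. Let $\W\subseteq\C^\Phi$ be an irreducible $G$-submodule and $\epsilon:\Phi\to\{\pm1\}$ a function with $g\epsilon=-\epsilon$ for some $g\in G$. Let $N\subseteq G$ be a transitive subgroup preserving $\{\epsilon,-\epsilon\}$, whose point stabilizers satisfy $\dim\W^{N_y}=1$. Then:\par

\noindent (i) $\epsilon\W$ is orthogonal to $\W$;\par

\noindent (ii) every $N$-submodule of $\C^\Phi$ either contains $\W$ or is orthogonal to it.\end{lem}

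\begin{pf} Let $p$ be the orthogonal projection onto $\W$ and let $w_y$ be the projection of the characteristic function of $y\in\Phi$. The vectors $w_y$ span $\W$, and $w_y$ spans $\W^{N_y}$. The operator $T(w):=p(\epsilon w)$ on $\W$ is Hermitian. It commutes with $N_y$, because $N_y$ fixes $\epsilon$. So every $w_y$ is an eigenvector of $T$.\par

Join two points $y,y'$ when $w_y$ and $w_{y'}$ are not orthogonal. Joined points have the same eigenvalue. The graph so obtained is $G$-invariant, and it has an edge, for otherwise $\W$ would be the reducible module $\C^\Phi$. By primitivity the graph is connected, so $T$ is a scalar. As $gTg^{-1}=-T$, we get (i).\par

By Frobenius reciprocity $\dim{\rm Hom}_N(\C^\Phi,\W)=1$. Thus $\W$ is irreducible under $N$ and occurs just once in $\C^\Phi$, which gives (ii).\qed\end{pf}

\section{Some properties of the paracanonical divisors}\label{paracanonical}

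From now on $X$ is a smooth projective variety with $\chi:=\chi(X)\geq 1$, whose Albanese map $a:X\to A$ is generically finite onto its image. We set $K:=K_X$ and we let $P$ be the Poincar\'e bundle on $X\times\hat A$. By generic vanishing (\cite{gl}) there is a symmetric dense open set $U\subseteq\hat A$ on which $K+\alpha$ has $\chi$ independent sections and no higher cohomology. We shrink $U$ whenever convenient.\par

Let $\V$ be the direct image of $K+P$ on $\hat A$, a torsion free sheaf of rank $\chi$. Let $\mathcal Z$ be the largest divisor of $X\times\hat A$ along which the evaluation map $ev:\V\to K+P$ vanishes. No component of $\mathcal Z$ is pulled back from $\hat A$, since all local sections of $\V$ would then be divisible by its equation. So we can write
$$\mathcal Z=Z_0\times\hat A+\sum_{j=1}^r n_j\Y_j,$$
where the $\Y_j$ are distinct prime divisors dominating both factors. We denote by $Y_{j,\alpha}\subseteq X$ and $D_{j,x}\subseteq\hat A$ their fibres. For general $\alpha$, the fixed part of $|K+\alpha|$ is $Z_0+\sum n_jY_{j,\alpha}$.\par

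The next lemma is a componentwise version of an argument used in \cite{cm}, lemma 3.1, in \cite{blnp}, lemma 5.1, and in \cite{la}, \cite{z2}.

\begin{lem}\label{split} One has $n_j=1$ for all $j$. There is a decomposition $A=B_0\times B_1\times\dots\times B_r$, with $B_j\neq0$ for $j\geq1$, such that $\Y_j$ is pulled back from $X\times\hat B_j$ and
$$\Y_j\sim L_j+\Lambda_j+P_j.$$
Here $L_j\in Pic(X)$, $\Lambda_j\in Pic(\hat B_j)$, and $P_j$ is the Poincar\'e bundle of $B_j$.\end{lem}

\begin{pf} The restriction of $\calO(\Y_j)$ to $X\times\{\alpha\}$ has the form $L_j+\psi_j(\alpha)$, with $\psi_j$ an endomorphism of $\hat A$. Fix $j$, take $(\alpha,\alpha')\in\hat A^2$ general and set $\alpha'':=\alpha+\psi_j(\alpha'-\alpha)$, which is again general. Then
$$|K+\alpha|-Y_{j,\alpha}+Y_{j,\alpha'}\subseteq|K+\alpha''|,$$
and equality holds because both sides have dimension $\chi-1$. Let $p,p',p'':X\times\hat A^2\to X\times\hat A$ be given by $\alpha,\alpha',\alpha''$. Comparing fixed parts we find
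$$\sum_l n_l\,p''^*\Y_l=\sum_l n_l\,p^*\Y_l-p^*\Y_j+p'^*\Y_j.$$
The three maps are smooth, have connected fibres and are the identity on the diagonal. Hence the three pull-backs of $\Y_l$ are prime and restrict to $\Y_l$ on the diagonal. Since $p^*\Y_j\neq p'^*\Y_j$, it follows that $n_j=1$, that $p''^*\Y_j=p'^*\Y_j$, and that $p''^*\Y_l=p^*\Y_l$ for $l\neq j$.\par

So $\Y_j$ is invariant under translation by the image of $1-\psi_j$, and $\Y_l$ under translation by the image of $\psi_j$. Therefore $\psi_j(1-\psi_j)=0$ and $\psi_l\psi_j=0$. Also $\psi_j\neq0$, since $\Y_j$ is not pulled back from $X$. These orthogonal idempotents decompose $\hat A$, with $\hat B_j$ the image of $\psi_j$. The last formula follows from the see-saw principle.\qed\end{pf}

After blowing up $X$ we may, and do, assume that none of the continuous systems $\{Y_{j,\alpha}\}_\alpha$ has base points.\par

Given a subset $J\subseteq\{1,\dots,r\}$, we write
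$$A=B\times C,\quad B:=\prod_{j\in J}B_j,\quad a=(b,c),\quad L:=\sum_{j\in J}L_j,\quad M:=K-L,$$
where $C$ is the product of the other factors. The equation $\theta$ of $\sum_{j\in J}\Y_j$ on $X\times\hat B$ restricts to sections $\theta_\beta\in H^0(X,L+\beta)$, defined up to scalars. For $\beta\in\hat B$, $\gamma\in\hat C$ with $\beta+\gamma\in U$ we have
\begin{equation}\label{factor}
H^0(X,K+\beta+\gamma)=\theta_\beta\cdot H^0(X,M+\gamma).
\end{equation}

\section{Monodromy of the bicanonical map and the paracanonical system}\label{nonbirat}

Let $\Pi\subseteq H^0(X,2K)$ be the span of the products $H^0(K+\alpha)\cdot H^0(K-\alpha)$, $\alpha\in U$. Choose a dense open set $X^0\subseteq X$ on which $a$ is quasi-finite, and such that for $x\in X^0$ the divisor of zeros of $ev_x:\V\to P|_{\{x\}\times\hat A}$ is $\sum_jD_{j,x}$. A superscript ${}^-$ will denote the image of a divisor under $\alpha\mapsto-\alpha$. The following lemma goes back to \cite{ccm}, lemma (2.2); see also \cite{z1}.

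\begin{lem}\label{sep} Let $x,y\in X^0$ have the same image under the map defined by $\Pi$. Then:\par

\noindent (i) $D_{j,x}+D_{j,x}^-=D_{j,y}+D_{j,y}^-$ for all $j$;\par

\noindent (ii) if $D_{j,x}=D_{j,y}$ for all $j\notin J$, then $c(x)=c(y)$, and there is an isomorphism $\kappa:M_y\to M_x$ with $m(x)=\kappa\, m(y)$ for all $\gamma$ in the projection of $U$ to $\hat C$ and all $m\in H^0(X,M+\gamma)$.\par

Moreover $\Pi$ defines a generically finite map, hence $\phi$ is generically finite.\end{lem}

\begin{pf} By hypothesis the maps $ev_x\otimes(-1)^*ev_x$ and $ev_y\otimes(-1)^*ev_y$, from $\V\otimes(-1)^*\V$ to $\calO_{\hat A}$, differ by a non-zero constant. Compare their divisors of zeros. As $D_{j,x}$ and $D_{j,y}$ are pulled back from $\hat B_j$, this gives (i).\par

It also follows that $ev_x$ and $ev_y$ have the same kernel $\mathcal K$. Divide each of them by the equation of its divisor of zeros. The resulting maps are surjective in codimension one, so both targets are isomorphic to the line bundle $(\V/\mathcal K)^{\vee\vee}$, and the two maps agree up to a constant. By lemma \ref{split}, the isomorphism of the targets means that $x$ and $y$ have the same image in $B_0$, while $D_{j,x}$ determines the image of $x$ in $B_j$. Multiplying back by the equations of the $D_{j,x}$, $j\notin J$, and using (\ref{factor}), we obtain (ii).\par

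Finally, given $x$, by (i) there are finitely many possibilities for the $D_{j,y}$, hence for $a(y)$, hence for $y$.\qed\end{pf}

Assume from now on that $\phi$ is not birational. Choose a maximal proper subfield $k\subset\C(X)$ containing the function field of the bicanonical image. Let $G$ be the Galois group of the Galois closure of $\C(X)/k$ and $H\subset G$ the subgroup fixing $\C(X)$. Then $G$ acts primitively on $\Phi:=G/H$. Let $\tX$ be a smooth projective model of the Galois closure, on which $G$ acts biregularly, with a morphism $\pi:\tX\to X$. We let $G$ act on the left on functions, forms and divisors, and we omit $\pi^*$ for functions and sections.\par

Let $J$ be the set of those $j$ for which $\pi^*\Y_j$ is not $G$-invariant. The notation $B,C,L,M,\theta$ will refer to this $J$. Lemma \ref{sep}, (ii), applies to $x=\pi(z)$, $y=\pi(gz)$ for general $z\in\tX$ and any $g\in G$. In particular $\tilde c:=c\circ\pi$ is $G$-invariant.

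\begin{lem}\label{inv} The space $H^0(X,M+\gamma)$ is non-zero for every $\gamma\in\hat C$. Fix $0\neq m_0\in H^0(X,M)$. For every $\gamma$ and every $m\in H^0(X,M+\gamma)$, the rational section $m/m_0$ of $\tilde c^*\gamma$ is $G$-invariant. Furthermore $J\neq\emptyset$.\end{lem}

\begin{pf} Let $x,y,\kappa$ be as above. Approach $-\gamma$ along an analytic arc of general points of $\hat C$. A local generator of the direct image on this arc restricts to a non-zero $m'\in H^0(M-\gamma)$, and $m'(x)=\kappa\,m'(y)$ by continuity. Take non-zero $m_1\in H^0(M+\gamma')$, $m_2\in H^0(M-\gamma')$, with $\gamma'$ general. Multiplied by $\theta_\beta\theta_{-\beta}$, both $mm'$ and $m_1m_2$ become bicanonical sections, so $mm'/m_1m_2\in k$. Hence $m(x)=\kappa\,m(y)$ for general $z$. The same holds for $m_0$, which proves the invariance.\par

If $J$ were empty, we would have $c=a$ and $M=K$. Then the sections of the bundles $K+\gamma$ would not separate two points of a general fibre of $a$, against lemma \ref{gen}.\qed\end{pf}

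Expand $\theta_{tv}=t^\nu\theta_0'+\cdots$ along a general one-parameter subgroup of $\hat B$, with $\theta_0'\neq0$, and write simply $\vartheta:=\theta_0'\in H^0(X,L)$. Then $\vartheta^2$ is a limit of multiples of the products $\theta_\beta\theta_{-\beta}$, so it lies in their span. We set
$$s_0:=\vartheta m_0\in H^0(X,K),\qquad h_\beta:=\theta_\beta\theta_{-\beta}/\vartheta^2,\qquad \Delta_1:=\pi^*\dv(\vartheta).$$
The functions $h_\beta$ are ratios of bicanonical sections, so they lie in $k$. They span a base point free subsystem of $|2\Delta_1|$. Hence $\Delta_1$ is nef and $G$-invariant.\par

Since $(\pi_*\omega_{\tX})^H=\omega_X$, an $H$-invariant rational $n$-form with poles bounded by $\pi^*\dv(s_0)$ becomes a bicanonical section of $X$ when multiplied by $s_0$. Therefore
\begin{equation}\label{trace}
H^0(\tX,K_{\tX}+\pi^*\dv(s_0))^H\subseteq k\cdot s_0.
\end{equation}

For $j\in J$, let $\cS_j^+$ be the set of components of $\pi^*\Y_j\subset\tX\times\hat B$. They dominate both factors, have multiplicity one and are permuted transitively by $H$. Since $\psi_j\neq-\psi_j$, one has $\Y_j\neq\Y_j^-$, so $\cS_j^+$ is disjoint from $\cS_j^-:=\{\D^-:\D\in\cS_j^+\}$. By lemma \ref{sep}, (i), $G$ permutes $\cS_j:=\cS_j^+\cup\cS_j^-$. It does so {\it transitively}, because $j\in J$. Let $\cS$ and $\cS^+$ be the unions of the $\cS_j$ and of the $\cS_j^+$.\par

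For $\D\in\cS^+$, let $G_\D$ be the stabilizer of the pair $\{\D,\D^-\}$. Then $H_\D:=H\cap G_\D$ is the stabilizer of $\D$ in $H$. As $H$ is transitive on the pairs in each $\cS_j$, we have $G=G_\D H$.

\begin{prop}\label{one} Let $W\subseteq H^0(\tX,K_{\tX})$ be the $G$-module generated by $s_0$. Then $W^{H_\D}=\C s_0$ for every $\D\in\cS^+$. In particular $W^H=\C s_0$ and $W$ is irreducible.\end{prop}

\begin{pf} For $\D\in\cS$, the line bundle $\calO(\D+\D^-)$ is an exterior product of line bundles on $\tX$ and $\hat B$, because the two correspondence parts cancel. Let $\Theta_\D$ be its canonical section. Fix a rational trivialization of the factor on $\hat B$, the same for all $\D$ in a $G$-orbit. Then
$$r_\D(\alpha,\beta):=\Theta_\D(\,\cdot\,,\alpha)/\Theta_\D(\,\cdot\,,\beta)$$
is a rational function on $\tX\times\hat B\times\hat B$, with $r_{\D^-}=r_\D$ and $gr_\D=r_{g\D}$. Each $r_\D$, $\D\in\cS^+$, has a pole along $\{(z,\beta)\in\D\}$ which the others do not have. So these functions are linearly independent over $\C(\tX)$.\par

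Denote by $\D_\beta$ the fibre of $\D$ over $\beta$. For general $\alpha,\beta$ we have on $\tX$
$$\dv(r_\D)=\D_\alpha+\D^-_\alpha-\D_\beta-\D^-_\beta,\qquad \dv(h_\beta)=\sum_{\D'\in\cS}\D'_\beta-2\Delta_1.$$
The form $s_0$ vanishes on the invariant divisor $\Delta_1$, hence so does every $w\in W$. It follows that $r_\D(\alpha,\beta)h_\beta w\in H^0(K_{\tX}+\Delta_1)$.\par

Now let $\D\in\cS^+$ and $w=us_0\in W^{H_\D}$. Summing over $H/H_\D$ and applying (\ref{trace}), we see that
$$\sum_{h\in H/H_\D}(hu)\,r_{h\D}$$
is $G$-invariant. Apply an element of $G_\D$ and compare the coefficients of $r_\D$. This shows that $u$ is $G_\D$-invariant.\par

Since $G=G_\D H$, the forms $gs_0$, $g\in G_\D$, span $W$, and $u\cdot gs_0=gw\in W$. So multiplication by $u$ preserves the finite dimensional space $W$, and $u$ is constant. Finally, $s_0$ has a non-zero $H$-invariant component in every irreducible summand of $W$, so there is only one summand.\qed\end{pf}

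We say that a vector in a representation of $G$ is {\it of type $W$} if it is $H$-invariant and lies in the $W$-isotypic component. By the proposition, these are the images of $s_0$ under $G$-homomorphisms. For instance, all elements of $k\cdot s_0$ are of type $W$. Set
$$\W:=\{\,gH\mapsto\lambda(gs_0)\ :\ \lambda\in W^*\}\subseteq\C^\Phi,$$
a submodule isomorphic to $W^*$. If $\omega$ is of type $W$ and $\lambda$ is any linear form, the function $gH\mapsto\lambda(g\omega)$ belongs to $\W$.\par

Each set $g\cS^+$ contains exactly one of $\D$ and $\D^-$. Define $\epsilon_\D(gH):=1$ if $\D\in g\cS^+$, and $\epsilon_\D(gH):=-1$ otherwise. Then $g\epsilon_\D=\epsilon_{g\D}$ and $\epsilon_{\D^-}=-\epsilon_\D$. Let $\cL_j\subseteq\C^\Phi$ be the span of the $\epsilon_\D$, $\D\in\cS_j$, and let $\cL:=\sum_{j\in J}\cL_j$.

\begin{cor}\label{orth} (i) $\cL\cdot\W$ is orthogonal to $\W$.\par

\noindent (ii) If $v$ is the pull-back to $\tX$ of a holomorphic $1$-form on $B$ (resp. on $B_j$) and $\xi$ is a tangent vector of $\tX$, the function $gH\mapsto(gv)(\xi)$ belongs to $\cL$ (resp. to $\cL_j$).\end{cor}

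\begin{pf} By proposition \ref{one} and the transitivity of $G$ on $\cS_j$, lemma \ref{group} applies with $\epsilon=\epsilon_\D$ and $N=G_\D$. This gives (i).\par

Each $\D\in\cS_j$ defines a morphism $\tX\to Pic(\hat B)$, with values in a translate of $B_j\subseteq B$. Let $v_\D$ be the pull-back of the given $1$-form by this morphism. Then $v_{\D^-}=-v_\D$ and $gv_\D=v_{g\D}$, and $v=\sum_{\D\in\cS^+}v_\D$ by lemma \ref{split}. Thus $gv=\sum_{\D\in\cS^+}\epsilon_\D(gH)v_\D$, which gives (ii).\qed\end{pf}

\section{The main theorem}\label{theorem}

We keep the notation of \S\ref{nonbirat}. Our aim is the following:

\begin{thm}\label{main} Let $X$ have maximal Albanese dimension, $\chi(X)\geq1$ and non-birational bicanonical map. Let $F$ be a connected component of a general fibre of $c:X\to C$. Then $\dim F>0$, $\chi(F)=1$, and the subsystem $|K_F+L_{|F}|$ of $|2K_F|$ is not birational.\end{thm}

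Theorem \ref{mainthm} follows at once. Indeed, if $\chi(X)\geq2$ then $F\neq X$, and we take for $f$ the Stein factorization of $c$. Since $c$ factors through the Albanese map, it is a morphism on every smooth model of $X$.\par

Let $\tF$ be a general fibre of $\tilde c$. It is smooth, of dimension $d:=\dim F$, and $G$ acts on it.

\begin{lem}\label{same} For general $z\in\tX$, the points $\pi(gz)$, $g\in G$, lie on one component $F$ of a fibre of $c$, and $|K_F+L_{|F}|$ does not separate them. In particular $d>0$.\end{lem}

\begin{pf} Let $s\in H^0(X,K+L+\gamma)$ and $0\neq m\in H^0(X,M-\gamma)$. Then $sm/s_0^2\in k$, so $s/(\vartheta s_0)$ is $G$-invariant by lemma \ref{inv}. The system $|2L|$ is base point free. By lemma \ref{gen}, the sections of $K+L$ on the whole fibre of $c$ therefore fail to separate the given points. If two of them were on different components, the section equal to $\vartheta s_0$ on one component and to $0$ on the others would separate them.\qed\end{pf}

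\begin{prop}\label{const} For every $\gamma\in\hat C$ and $m\in H^0(X,M+\gamma)$, the restriction of $m/m_0$ to $\tF$ is locally constant.\end{prop}

\begin{pf} Trivializing the bundles $\gamma$ locally on $C$, the quotients $m/m_0$ generate a fractional ideal on $\tX$. It is $G$-invariant by lemma \ref{inv}. After an equivariant blow-up it equals $\calO(\Delta_2)$, where $\Delta_2$ is $G$-invariant and $0\leq\Delta_2\leq\pi^*\dv(m_0)$. Being a quotient of a sum of numerically trivial line bundles, $\calO(\Delta_2)$ is nef.\par

The divisor $\Delta:=\Delta_1+\Delta_2\leq\pi^*\dv(s_0)$ is nef. It is big by lemma \ref{sep}, because $H^0(2\Delta)$ contains $\Pi/s_0^2$. Moreover $\Delta_1$ is big on every component of $\tF$. Indeed, the values $h_\beta(x)$ determine $\sum_{j\in J}(D_{j,x}+D_{j,x}^-)$, hence they determine $b(x)$ up to finitely many choices.\par

Let $e\in\C[G]$ be the projector onto the $H$-invariants in the isotypic components other than $W$. By (\ref{trace}), $e$ kills $H^0(K_{\tX}+\Delta)$. By lemma \ref{van} it kills the sheaf $\tilde c_*\calO(K_{\tX}+\Delta)$. Restricting to the general fibre, we conclude that
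\begin{equation}\label{type}
\mbox{every element of }H^0(\tF,K_{\tF}+\Delta)^H\mbox{ is of type }W.
\end{equation}

Suppose the proposition is false. The restrictions of the $m/m_0$ span a space of $G$-invariant functions on $\tF$ which generates $\calO_{\tF}(\Delta_2)$. Let $t$ be a general element of this space. Then $Z:=\dv(t)+\Delta_{2|\tF}$ is a non-empty, smooth, $G$-invariant divisor, having no component in common with $\Delta_1$. By Kawamata--Viehweg, $H^1(\tF,K_{\tF}+\Delta_1)=0$. So the residue map
$$H^0(\tF,K_{\tF}+\Delta_1+Z)\to H^0(Z,K_Z+\Delta_1)\supseteq H^0(Z,K_Z)$$
is surjective. It is $G$-equivariant, and multiplication by $t$ identifies its source with $H^0(\tF,K_{\tF}+\Delta)$. By (\ref{type}), every element of $H^0(Z,K_Z)^H$ is of type $W$.\par

Let $z\in Z$ be a general point, so that $b\circ\pi:\tF\to B$ is an immersion at $z$. Choose a basis $\xi_0,\dots,\xi_{d-1}$ of $T_z\tF$ with $\xi_1,\dots,\xi_{d-1}$ tangent to $Z$. Choose $1$-forms $v_1,\dots,v_d$ coming from $B$ such that $\sigma:=v_1\wedge\dots\wedge v_d$ does not vanish on $T_z\tF$. Let $\eta_i$ be the product with $v_i$ omitted, so that $\eta_1=1$ if $d=1$. Consider the functions on $\Phi$
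\begin{gather*}
w(gH):=(g\sigma)(\xi_0,\dots,\xi_{d-1}),\qquad w_i(gH):=(g\eta_i)(\xi_1,\dots,\xi_{d-1}),\\
l_i(gH):=(gv_i)(\xi_0).
\end{gather*}
The forms $\sigma_{|\tF}$ and $\eta_{i|Z}$ are of type $W$, hence $w,w_i\in\W$. By corollary \ref{orth}, (ii), $l_i\in\cL$. Expanding the determinant gives
$$w=\sum_{i=1}^d(-1)^{i-1}l_iw_i\in\cL\cdot\W.$$
By corollary \ref{orth}, (i), $w$ is orthogonal to itself. This is absurd, since $w(H)\neq0$.\qed\end{pf}

\noindent{\bf Proof of theorem \ref{main}}. By lemma \ref{same}, only the equality $\chi(F)=1$ is left. Fix a torsion point $\beta\in\hat B$ such that the $\D_\beta$, $\D\in\cS$, and $\pi^*\dv(m_0)$ are divisors with pairwise no common components. These conditions hold on a dense open set of $\hat B$.\par

We claim that (\ref{factor}) holds for this $\beta$ and {\it every} $\gamma\in\hat C$. Let $s\in H^0(X,K+\beta+\gamma)$ and $0\neq m\in H^0(X,M-\gamma)$. Both $s\theta_{-\beta}m$ and $\theta_\beta\theta_{-\beta}m_0^2$ are bicanonical sections. So, by lemma \ref{inv}, $\tau:=s/(\theta_\beta m_0)$ is $G$-invariant. Its polar divisor on $\tX$ is then $G$-invariant, and it is bounded by
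$$\sum_{\D\in\cS^+}\D_\beta+\pi^*\dv(m_0).$$
For $\D\in\cS^+$, some element of $G$ takes $\D_\beta$ to $\D^-_\beta$, where $\tau$ has no pole. Hence $\tau$ has no pole along $\D_\beta$ either. Thus $s/\theta_\beta=\tau m_0$ is regular, as claimed.\par

By the claim and lemma \ref{gen}, $H^0(F,K_F+\beta)$ is spanned by the restrictions of sections $\theta_\beta m$. By proposition \ref{const} these are all proportional, so $h^0(F,K_F+\beta)\leq1$. The map $b:F\to B$ is generically finite onto its image. By generic vanishing, $\chi(F)=h^0(F,K_F+\beta')$ for general $\beta'\in\hat B$. This number is at most $1$ by semicontinuity, and at least $1$ because $\theta_{\beta'}m_0$ does not vanish identically on $F$.\qed

\noindent{\bf Proof of theorem \ref{standard}}. We first arrange that $\dim W=1$. If $\phi$ is composed with an involution, take for $k$ its field of invariants. Then $G$ has order $2$, and $\dim W=1$.\par

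Suppose instead that $n\leq3$, so that $d\leq2$. If $d=1$, then $F$ is a curve of genus $2$ and we are done. Let $d=2$. There are $i,j\in J$, possibly equal, and $1$-forms $v_1$ from $B_i$ and $v_2$ from $B_j$, with $v_1\wedge v_2\neq0$ on $\tF$. By (\ref{type}) and corollary \ref{orth}, (ii), evaluating the conjugates of this form gives a non-zero element of $\W\cap(\cL_i\cdot\cL_j)$. So $\W$ is not orthogonal to the $G_\D$-module $\epsilon_\D\cL_j$, for some $\D\in\cS_i^+$. By lemma \ref{group}, (ii), it is contained in it, that is, $\epsilon_\D\W\subseteq\cL_j$. Applying $G$ we get $\W\cdot\cL_i\subseteq\cL_j$, and symmetrically $\W\cdot\cL_j\subseteq\cL_i$.\par

Thus $\cL_i+\cL_j$ is a module over the algebra generated by $1$ and $\W$. This algebra is $G$-stable, so by primitivity it is either $\C$ or $\C^\Phi$. In the second case $\cL$ would contain $\epsilon_\D^2=1$. This cannot happen, since each $\epsilon_\D$ is conjugate to its opposite and so has sum zero. Hence $\W=\C$, and again $\dim W=1$.\par

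Now choose $\tX$ so that $\pi^*|2K|=|N|+E$, with $|N|$ base point free and $E$ fixed. The members of $|N|$ pulled back from $X$ are $G$-invariant, and $N$ is big. Let $N_0:=2\pi^*\dv(s_0)-E$, whose support we may assume to have simple normal crossings. One has
$$\lceil N_0/2\rceil=\pi^*\dv(s_0)-\lfloor E/2\rfloor.$$
So multiplication by $s_0$ embeds $\E:=(\tilde c_*\calO(K_{\tX}+\lceil N_0/2\rceil))^H$ in $c_*\calO_X(2K)$, and it is bijective on global sections.\par

By lemma \ref{van}, $h^0(\E\otimes\gamma)$ is independent of $\gamma$. So is $h^0(X,2K+\gamma)$: since $K$ is big, all these sections vanish along the asymptotic multiplier ideal of $K$, and Nadel vanishing applies (see \cite{laz}, chapter 11). Hence every section of $2K+\gamma$ comes from $\E\otimes\gamma$.\par

By (\ref{trace}) and lemma \ref{van}, all local sections of $\E$ are of type $W$. As $\dim W=1$, their ratios are $G$-invariant. By lemma \ref{gen}, the bicanonical sections of a general fibre of $c$ do not separate the points $\pi(gz)$. These points lie on the same component $F$ by lemma \ref{same}. So the bicanonical map of $F$ is not birational.\qed

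Notice that every value $\chi\geq2$ occurs in theorem \ref{mainthm}, with fibres and bases of any positive dimension. Let $\Theta$ be a symmetric principal polarization on $B$ and $N$ an ample line bundle on $C$. Let $X$ be the double cover of $B\times C$ branched on a general member of $|2\Theta+2N|$. The fibres over $C$ are double covers of $B$ branched in $|2\Theta|$, whose bicanonical map has degree $2$ (see \cite{blnp}, \S1). Since $a_*\omega_X=\calO\oplus\calO(\Theta+N)$, one has $\chi(X)=h^0(N)$, and $X$ is primitive. So even for primitive varieties one cannot conclude that $X$ itself has $\chi=1$.

\end{document}
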